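\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\M}{\mathcal M}
\newcommand{\A}{\mathcal A}
\newcommand{\D}{\mathcal D}
\newcommand{\B}{\mathrm B}
\newcommand{\lc}{\lesssim}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title[Critical Bochner--Riesz means without stopping times]{A short proof of the weak type $(1,1)$ bound for critical Bochner--Riesz means on quantum tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Lai's theorem that the Bochner--Riesz means of order $\frac{d-1}{2}$ are of weak type $(1,1)$ on the quantum torus, uniformly in the radius. It uses no Calder\'on--Zygmund decomposition, no martingales and no stopping times.
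\end{abstract}

\maketitle

\section{Introduction and main result}

Weak type $(1,1)$ inequalities in noncommutative harmonic analysis are usually derived from a Calder\'on--Zygmund decomposition built on Cuculescu's projections \cite{Cuc71,Par09,CCP22}. This note shows that Bochner--Riesz means can be treated without one.

On the ordinary torus $\T^d$, the Bochner--Riesz mean of order $\delta$ and radius $R$ multiplies the $n$-th Fourier coefficient by $(1-|n/R|^2)_+^\delta$. These means are uniformly bounded on $L_1$ exactly when $\delta>\frac{d-1}2$. At the critical order, the weak type $(1,1)$ inequality is due to Christ \cite{Chr88} on $\R^d$ and to Christ and Sogge \cite{CS88} on compact manifolds. Tao \cite{Tao96} later found an approach based on factoring the multiplier.

Chen, Xu and Yin \cite{CXY13} brought the subject to quantum tori, and Lai \cite{Lai26} recently proved the critical estimate there. Lai passes to operator-valued functions on $\R^d$ and applies Parcet's decomposition. The off-diagonal good terms then require Littlewood--Paley theory, and the off-diagonal bad terms require H\"older estimates for the $TT^*$ kernels. Hong, Wang, Wang and Xu \cite[Appendix A]{HWWX26} give another proof from the same decomposition. The shortest argument of this kind known to us is that of Fan and Liu \cite{FL26}, which is written for Schr\"odinger operators. It combines a finite Cuculescu construction, an operator Cauchy--Schwarz inequality for the off-diagonal terms, and a factorization of Tao's type quoted from \cite{CLWY22}.

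To state the results, let $d\ge2$ and let $\theta$ be a real skew-symmetric $d\times d$ matrix. The quantum torus $\T^d_\theta$ is the von Neumann algebra generated by unitaries $U_1,\dots,U_d$ with $U_kU_j=e^{2\pi i\theta_{k,j}}U_jU_k$, in the GNS representation of the canonical tracial state $\tau$. Put $U^n=U_1^{n_1}\cdots U_d^{n_d}$ and $\wh f(n)=\tau((U^n)^*f)$, and define
\[
\B_R^\delta f=\sum_{n\in\Z^d}\big(1-|n/R|^2\big)_+^\delta\,\wh f(n)U^n,\qquad f\in L_1(\T^d_\theta).
\]

\begin{theorem}\label{t:main}
Let $\delta=\frac{d-1}2$. There is a constant $C_d$ such that, for all $\theta$, all $R,\lambda>0$ and all $f\in L_1(\T^d_\theta)$,
\[
\lambda\,\tau\big(\chi_{(\lambda,\infty)}(|\B_R^\delta f|)\big)\le C_d\|f\|_1 .
\]
\end{theorem}

\begin{theorem}\label{t:conv}
Let $\delta=\frac{d-1}2$ and $f\in L_1(\T^d_\theta)$. Then $\B_R^\delta f\to f$ in measure as $R\to\infty$.
\end{theorem}

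These are Theorems 1.1 and 1.2 of \cite{Lai26}, together with the uniformity in $R$ stated in Remark 3.7 there. On the way we also reprove the operator-valued estimate \cite[Theorem 3.6]{Lai26}.

Here is the idea. Since the multiplier has compact support, the input can be replaced by a positive operator-valued sequence $F$ on a lattice. The spectral theorem splits $F$ into positive pieces $F_k$ of height at most $2^{kd}$. The part of the kernel at distances below $2^k$ maps $F_k$ to a function whose support has small trace, and this can be discarded. For the part at distance $2^{k+s}$, we compress $F_k$ once on each cube of side $2^{k+s}$, by the spectral projection on which its density is at most $2^{s\delta/2}$. What is removed again contributes only a small support. What remains is positive, so the $L_2$ estimate goes as for scalars. Both bounds decay geometrically in $s$, and $\sum_k\|F_k\|_1=\|F\|_1$. The projections for different $(k,s)$ can therefore be chosen independently, and no stopping time is needed.

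In particular, no off-diagonal term is estimated in norm, and we need neither mean-zero conditions, nor H\"older estimates, nor a factorization of the multiplier. Only textbook facts are quoted. The argument does rely on lattice sampling, so it does not replace those of \cite{HWWX26,FL26} for the other operators treated there.

Several ingredients come from the scalar theory. Proving an $L_2$ bound off an exceptional set goes back to Fefferman \cite{Fef70}, and correlation estimates like Lemma \ref{l:kernel} are the basis of \cite{Chr88}. The splitting by height, with its support count and the parameter $s$, is taken from Christ's note \cite{Chr11}, which builds on Urban and Zienkiewicz \cite{UZ07}. Discretizing a radial multiplier and trading support size against $L_2$ size according to density is the method of Heo, Nazarov and Seeger \cite{HNS11}; see also \cite{Kim15}. Discarding the corners cut off by a projection is as in \cite{Cuc71,Par09}, and the transference is the usual one \cite{deL65,CXY13}. Our contribution is to combine these so that every input to the $L_2$ estimate is a positive operator.

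\subsection*{Outline of the paper}
Section \ref{s:prelim} lists the facts about traces that we use. Section \ref{s:trans} reduces both theorems to an estimate on a lattice. Section \ref{s:lattice} splits the operator into a good and a bad part, which are estimated in Sections \ref{s:good} and \ref{s:bad}.

\subsection*{Notation}
From now on $\delta=\frac{d-1}2$. We write $A\lc B$ if $A\le CB$ with $C$ depending only on $d$, also for inequalities between operators. The half-open dyadic cubes of side $2^j$ form the family $\D_j$, and $3Q$ is the concentric triple of $Q$. The Fourier transform is $\wh u(\xi)=\int u(x)e^{-2\pi ix\cdot\xi}\,dx$. We fix a real radial $\Phi\in C^\infty(\R^d)$ with $\Phi(x)=1$ for $|x|\le\frac12$ and $\Phi(x)=0$ for $|x|\ge1$.

\section{Preliminaries}\label{s:prelim}

\subsection{Distribution function and rank}
Let $\M$ be a von Neumann algebra with a normal semifinite faithful trace $\tau$, and let $\|a\|_r=\tau(|a|^r)^{1/r}$. For $a\in L_1(\M)$ and $t\ge0$ put
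\[
\tau(|a|>t)=\tau\big(\chi_{(t,\infty)}(|a|)\big),\qquad \rk a=\tau(|a|>0).
\]
We call $\rk a$ the \emph{rank} of $a$. It is the trace of the right support of $a$, and equally of the left support. We use Chebyshev's inequality $t^r\tau(|a|>t)\le\|a\|_r^r$ and three other standard facts (see \cite{FK86}):
\begin{align}
\tau(|a+b|>t+t')&\le\tau(|a|>t)+\tau(|b|>t') &&(t,t'\ge0),\label{e:sub}\\
\rk(pa+bp)&\le2\tau(p) &&(p\text{ a projection}),\label{e:corner}\\
0\le\tau(ab)&\le\|a\|_1\|b\|_\infty &&(a,b\ge0,\ b\in\M).\label{e:pos}
\end{align}
By \eqref{e:sub} the rank is subadditive. Also $\tau(|a|>t+\varepsilon)\le\tau(|b|>t)+\|a-b\|_1/\varepsilon$ for $\varepsilon>0$, so
\begin{equation}\label{e:lsc}
a\mapsto\tau(|a|>t)\ \text{ is lower semicontinuous on }L_1(\M).
\end{equation}

\subsection{Operator-valued functions}
Let $\A=L_\infty(\R^d)\,\bar\otimes\,\M$ with the trace $\varphi=\int\otimes\,\tau$, so that $L_1(\A)=L_1(\R^d;L_1(\M))$. For a continuous function $u:\R^d\to L_1(\M)$ we write
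\[
\varphi(|u|>t)=\int\tau(|u(x)|>t)\,dx,\qquad \rk u=\int\rk u(x)\,dx,
\]
and $\|u\|_2^2=\int\|u(x)\|_2^2\,dx$.

\subsection{Quantum tori}
The polynomials, that is, the finite linear combinations of the $U^n$, are dense in $L_1(\T^d_\theta)$. For $x\in\R^d$, the formula $\alpha_x(U^n)=e^{2\pi ix\cdot n}U^n$ defines a trace-preserving automorphism of $\T^d_\theta$. See \cite[Section 2]{CXY13}.

\section{Two transference steps}\label{s:trans}

Let $m(\xi)=(1-|\xi|^2)_+^\delta$ and let $K$ be its inverse Fourier transform. The function $K$ is real and radial, and it is bounded together with each of its derivatives. The operator-valued Bochner--Riesz operator is
\[
Bf(x)=\int_{\R^d}K(x-y)f(y)\,dy,\qquad f\in L_1(\A).
\]
The first step reduces the main theorems to the following statement.

\begin{theorem}\label{t:euclid}
For all $f\in L_1(\A)$ and $\lambda>0$ we have $\lambda\,\varphi(|Bf|>\lambda)\lc\|f\|_1$.
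\end{theorem}

\begin{proof}[Proof of Theorems \ref{t:main} and \ref{t:conv}, assuming Theorem \ref{t:euclid}]
For fixed $R$ the map $\B_R^\delta$ is continuous on $L_1(\T^d_\theta)$. By \eqref{e:lsc} it therefore suffices to prove Theorem \ref{t:main} for a polynomial $f$. Take $\M=\T^d_\theta$ and $f_L(x)=\Phi(x/L)\,\alpha_{x/R}(f)$, so that $\|f_L\|_1\lc L^d\|f\|_1$. Fourier inversion gives
\[
Bf_L(x)=\sum_n\wh f(n)\,\alpha_{x/R}(U^n)\int m\Big(\frac nR+\frac\eta L\Big)\wh\Phi(\eta)e^{2\pi ix\cdot\eta/L}\,d\eta .
\]
Since $m$ is bounded and continuous, each integral equals $m(n/R)\Phi(x/L)+o(1)$ as $L\to\infty$, uniformly in $x$. Hence, for large $L$ and all $|x|\le L/2$,
\[
\|Bf_L(x)-\alpha_{x/R}(\B_R^\delta f)\|_\infty\le\lambda/2 .
\]
For these $x$, \eqref{e:sub} gives $\tau(|\B_R^\delta f|>\lambda)\le\tau(|Bf_L(x)|>\lambda/2)$. Integrating over them, we get
\[
L^d\,\tau(|\B_R^\delta f|>\lambda)\lc\varphi(|Bf_L|>\lambda/2)\lc\lambda^{-1}L^d\|f\|_1,
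\]
which is Theorem \ref{t:main}.

Now let $f\in L_1(\T^d_\theta)$ and let $h$ be a polynomial. Write $\B_R^\delta f-f=\B_R^\delta(f-h)+(\B_R^\delta h-f)$ and note that $\|\B_R^\delta h-h\|_1\to0$. Theorem \ref{t:main}, \eqref{e:sub} and Chebyshev's inequality give
\[
\limsup_{R\to\infty}\tau(|\B_R^\delta f-f|>\lambda)\lc\lambda^{-1}\|f-h\|_1 .
\]
The right side can be made arbitrarily small, and Theorem \ref{t:conv} follows.
\end{proof}

The second step moves the input to the lattice $\Gamma=\frac14\Z^d$. For a sequence $F:\Gamma\to L_1(\M)$ put
\[
\|F\|_1=\sum_{z\in\Gamma}\|F(z)\|_1,\qquad TF(x)=\sum_{z\in\Gamma}K(x-z)F(z)\quad(x\in\R^d).
\]

\begin{theorem}\label{t:lattice}
If $\|F\|_1<\infty$ and $\lambda>0$, then $\lambda\,\varphi(|TF|>\lambda)\lc\|F\|_1$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{t:euclid}, assuming Theorem \ref{t:lattice}]
Define $\psi$ by $\wh\psi(\xi)=\Phi(\xi/2)$, so that $K*\psi=K$. For fixed $x$ and $y$, the Schwartz function $w\mapsto K(x-w)\psi(w-y)$ has Fourier transform supported in $|\xi|\le3$. This ball meets the dual lattice $4\Z^d$ only at $0$, so Poisson summation gives
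\[
4^{-d}\sum_{z\in\Gamma}K(x-z)\psi(z-y)=K*\psi(x-y)=K(x-y).
\]
Integrating against $f(y)$, we find that $Bf=TF$ with $F(z)=4^{-d}\,\psi*f(z)$. Moreover $\|F\|_1\le\|f\|_1\sup_y\sum_{z\in\Gamma}|\psi(z-y)|\lc\|f\|_1$.
\end{proof}

\section{Proof of the lattice estimate: Theorem \ref{t:lattice}}\label{s:lattice}

\subsection{Decomposition of the kernel}
Let $\phi(x)=\Phi(x)-\Phi(2x)$, and put $K_0=\Phi K$ and $K_j=\phi(2^{-j}\cdot)K$ for $j\ge1$. Then $K=\sum_{j\ge0}K_j$. Each $K_j$ is real, radial and supported in $|x|\le2^j$, and for $j\ge1$ it vanishes when $|x|<2^{j-2}$. Let $T_j$ be defined like $T$, with $K_j$ in place of $K$.

\begin{lemma}\label{l:kernel}
Let $0\le i\le j$. Then $K_j*K_i$ is supported in $|x|\le2^{j+1}$, and
\[
|K_j*K_i(x)|\lc
\begin{cases}
2^{-jd}(1+|x|)^{-\delta}&\text{if } i\ge j-2,\\
2^{-jd}\,2^{-i\delta}&\text{if } i\le j-3.
\end{cases}
\]
\end{lemma}

\begin{proof}
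We first check the familiar bound
\begin{equation}\label{e:symbol}
|\wh{K_j}(\xi)|\lc2^{-j\delta}(1+2^j\rho)^{-d-1},\qquad\rho=\big|1-|\xi|\big|.
\end{equation}
It holds for $j=0$ because $\wh{K_0}$ is a Schwartz function. For $j\ge1$ we have
\[
\wh{K_j}(\xi)=\int m(\xi+2^{-j}\eta)\,\wh\phi(\eta)\,d\eta,\qquad |m(\xi+h)|\lc(\rho+|h|)^\delta,
\]
which gives \eqref{e:symbol} when $\rho\le2^{-j}$. When $\rho>2^{-j}$, let $P$ be the Taylor polynomial of degree $2d-1$ of $h\mapsto m(\xi+h)$ at $0$. Off the unit sphere, $|\partial^\gamma m|\lc\rho^{\delta-|\gamma|}$ for $|\gamma|\le 2d$. Therefore
\[
|m(\xi+h)-P(h)|\lc\rho^{\delta-2d}|h|^{2d},
\]
by Taylor's theorem if $|h|\le\rho/2$, and by bounding each term separately otherwise. All moments of $\wh\phi$ vanish, since $\phi=0$ near the origin. So we may subtract $P(2^{-j}\eta)$ inside the integral, and we get $|\wh{K_j}(\xi)|\lc2^{-j\delta}(2^j\rho)^{\delta-2d}$. This proves \eqref{e:symbol}, because $2d-\delta\ge d+1$.

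The surface measure $\sigma$ of the unit sphere satisfies $|\wh\sigma(x)|\lc(1+|x|)^{-\delta}$; see \cite[Chapter VIII]{Ste93}. As $1+|x|\le(1+r^{-1})(1+r|x|)$ for $r>0$, it follows that
\[
r^{d-1}|\wh\sigma(rx)|\lc(1+r)^{d-1}(1+|x|)^{-\delta}.
\]
Inverting the radial function $\wh{K_j}\wh{K_i}$ in polar coordinates and using \eqref{e:symbol}, we obtain
\[
|K_j*K_i(x)|\lc\frac{2^{-(i+j)\delta}}{(1+|x|)^{\delta}}\int_0^\infty\frac{(1+r)^{d-1}\,dr}{(1+2^j|1-r|)^{d+1}}\lc\frac{2^{-(i+j)\delta-j}}{(1+|x|)^{\delta}} .
\]
Since $d=2\delta+1$, the last numerator equals $2^{-jd}2^{(j-i)\delta}$. This gives the first case. In the second case we add that $|x|\ge2^{j-3}$ on the support of $K_j*K_i$.
\end{proof}

\subsection{Decomposition of the function}
Every $F$ is a linear combination of four positive sequences of no larger norm. By \eqref{e:sub} and homogeneity, we may thus assume that $F\ge0$ and $\lambda=1$. The truncations $F(z)\chi_{[0,n]}(F(z))$, restricted to $|z|\le n$, converge to $F$ in norm. Since $K$ is bounded, their images under $T$ converge in $L_1(\M)$ at every point. By \eqref{e:lsc} and Fatou's lemma, we may also assume that $F$ is finitely supported and that each $F(z)$ is bounded. Below, $y$ and $z$ always range over $\Gamma$.

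First we split $F$ by height. Let $I_0=[0,1]$ and $I_k=(2^{(k-1)d},2^{kd}]$ for $k\ge1$, and put
\[
F_k(z)=F(z)\,\chi_{I_k}(F(z)).
\]
Only finitely many $F_k$ are nonzero, and
\begin{equation}\label{e:height}
F=\sum_kF_k,\qquad\sum_k\|F_k\|_1=\|F\|_1,\qquad0\le F_k(z)\le2^{kd}.
\end{equation}

Next we cut off high densities. For $k,s\ge0$ and $Q\in\D_{k+s}$, let $p_{k,Q}$ be the spectral projection of $\sum_{z\in Q}F_k(z)$ for the interval $(2^{s\delta/2}|Q|,\infty)$. Define
\[
G_{k,s}(z)=(1-p_{k,Q})F_k(z)(1-p_{k,Q}),\qquad z\in Q .
\]
Directly from the definition,
\begin{gather}
0\le G_{k,s}(z)\le2^{kd},\qquad\|G_{k,s}\|_1\le\|F_k\|_1,\label{e:size}\\
\sum_{z\in Q}G_{k,s}(z)\le2^{s\delta/2}|Q|\qquad(Q\in\D_{k+s}),\label{e:density}
\end{gather}
and by Chebyshev's inequality,
\begin{equation}\label{e:cost}
\sum_{Q\in\D_{k+s}}|Q|\,\tau(p_{k,Q})\le2^{-s\delta/2}\|F_k\|_1 .
\end{equation}

\subsection{The good and bad parts}
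We have $TF=\sum_{j,k}T_jF_k=\sum_{s\ge0}g_s+b$, where
\[
g_s=\sum_{k\ge0}T_{k+s}G_{k,s},\qquad
b=\sum_{k\ge1}\sum_{j<k}T_jF_k+\sum_{k,s\ge0}T_{k+s}(F_k-G_{k,s}).
\]
On each bounded subset of $\R^d$, only finitely many terms of these sums are nonzero.

\begin{proposition}\label{p:good}
For every $s\ge0$ we have $\|g_s\|_2^2\lc2^{-s\delta/2}\|F\|_1$.
\end{proposition}

\begin{proposition}\label{p:bad}
We have $\rk b\lc\|F\|_1$.
\end{proposition}

These propositions imply Theorem \ref{t:lattice}. Indeed, by \eqref{e:sub} and Chebyshev's inequality,
\[
\varphi(|TF|>1)\le\rk b+\Big(\sum_{s\ge0}\|g_s\|_2\Big)^2\lc\|F\|_1 .
\]

\section{Proof of the estimate for the good part}\label{s:good}

Fix $s$ and write $G_k=G_{k,s}$. The kernels are real and even, so
\[
\|g_s\|_2^2=\sum_{k,l}\sum_{y,z}K_{k+s}*K_{l+s}(y-z)\,\tau\big(G_k(y)G_l(z)\big).
\]
The summand is symmetric in $(k,y)$ and $(l,z)$, and all the traces are nonnegative by \eqref{e:pos}. Hence
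\[
\|g_s\|_2^2\le2\sum_{k,y}\tau\Big(G_k(y)\sum_{l\le k}A_{k,l}(y)\Big),\qquad
A_{k,l}(y)=\sum_z|K_{k+s}*K_{l+s}(y-z)|\,G_l(z).
\]
Since $\sum_k\|G_k\|_1\le\|F\|_1$, by \eqref{e:pos} it is enough to show that $\sum_{l\le k}A_{k,l}(y)\lc2^{-s\delta/2}$.

Put $j=k+s$ and let $l\le k$. Only the points $z$ with $|y-z|\le2^{j+1}$ contribute to $A_{k,l}(y)$. The cubes of $\D_{l+s}$ that meet this ball have total volume $\lc2^{jd}$, so \eqref{e:density} gives
\begin{equation}\label{e:ball}
2^{-jd}\sum_{|y-z|\le2^{j+1}}G_l(z)\lc2^{s\delta/2}.
\end{equation}
If $l\le k-3$, then Lemma \ref{l:kernel} and \eqref{e:ball} yield
\[
A_{k,l}(y)\lc2^{-(l+s)\delta}\,2^{s\delta/2}=2^{-l\delta}\,2^{-s\delta/2},
\]
and we can sum over $l$. At most three values of $l$ remain. For these we apply the first case of Lemma \ref{l:kernel}, using \eqref{e:ball} where $|y-z|>2^s$ and the bound $G_l(z)\le2^{kd}$ from \eqref{e:size} elsewhere:
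\begin{align*}
A_{k,l}(y)&\lc2^{-s\delta}\,2^{s\delta/2}+2^{-jd}\,2^{kd}\sum_{|y-z|\le2^s}(1+|y-z|)^{-\delta}\\
&\lc2^{-s\delta/2}+2^{-sd}\,2^{s(d-\delta)}\lc2^{-s\delta/2}.
\end{align*}
This proves Proposition \ref{p:good}.\qed

\section{Proof of the estimate for the bad part}\label{s:bad}

The rank is subadditive, so we may cut $b$ into pieces and add their ranks.

In the first sum defining $b$, fix $k\ge1$ and $z$. The function
\[
x\mapsto\sum_{j<k}K_j(x-z)F_k(z)
\]
vanishes for $|x-z|>2^k$, and its values are scalar multiples of $F_k(z)$. The definition of $F_k$ gives $\rk F_k(z)\le2^{-(k-1)d}\|F_k(z)\|_1$. So this function has rank $\lc\|F_k(z)\|_1$. By \eqref{e:height}, the total over $k$ and $z$ is $\lc\|F\|_1$.

In the second sum, fix $k$, $s$ and $Q\in\D_{k+s}$, and write $p=p_{k,Q}$. For $z\in Q$,
\[
F_k(z)-G_{k,s}(z)=pF_k(z)+(1-p)F_k(z)p .
\]
Hence the function
\[
x\mapsto\sum_{z\in Q}K_{k+s}(x-z)\big(F_k(z)-G_{k,s}(z)\big)
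\]
takes values of the form $pa+a'p$, and it vanishes outside $3Q$. By \eqref{e:corner} its rank is at most $2\cdot3^d|Q|\tau(p)$. By \eqref{e:cost} and \eqref{e:height}, the total over $Q$, $k$ and $s$ is
\[
\lc\sum_{k,s\ge0}2^{-s\delta/2}\|F_k\|_1\lc\|F\|_1 .
\]
This proves Proposition \ref{p:bad}, and with it all the theorems above.\qed

\end{document}
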